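\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}

\title[Mixed finite elements for the shallow water equations]{Convergence of energy- and enstrophy-conserving mixed finite element approximations of the rotating shallow water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\dt{\partial_t}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Th{\mathcal{T}_h}
\def\Pol{\mathrm{P}}
\def\RT{\mathrm{RT}}
\def\BDM{\mathrm{BDM}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\hmin{h_{\min}}

\numberwithin{equation}{section}

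\begin{document}

\begin{abstract}
We study the mixed finite element method of McRae and Cotter for the nonlinear rotating shallow water equations, which conserves energy and potential enstrophy.
For smooth subcritical flow and $\RT_k$--$\Pol_k$ or $\BDM_{k+1}$--$\Pol_k$ elements on unstructured meshes, we prove convergence of order $k+1$ for velocity, depth, and potential vorticity. In the lowest order case $k=0$, the Froude number is required to be small, independently of the mesh size.
For well-prepared solutions, the estimates are uniform in the quasi-geostrophic limit, where the $\BDM$ elements gain one order after local post-processing.
The restriction to subcritical flow is sharp: for every $k \ge 1$ and every Froude number slightly above one, exponentially small initial errors can grow to order one, even on uniform meshes.
\end{abstract}

\maketitle

\begin{quote}
\noindent
{\small {\bf AMS-classification (2020):} 35L60, 65M12, 65M15, 65M60, 76U60}
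\end{quote}

\section{Introduction} \label{sec:intro}

The motion of a thin layer of fluid on a rotating plane is governed by the shallow water equations. In dimensionless and vector invariant form, they read
\begin{align}
\dt u + q F^\perp + \eps^{-1} \nabla P &= 0, \label{eq:sw1}\\
\dt \eta + \eps^{-1} \div F &= 0. \label{eq:sw2}
\end{align}
The unknowns are the velocity $u$ and the depth $D=1+\eps\eta$. Mass flux, Bernoulli function, and potential vorticity are given by
\begin{align} \label{eq:aux}
F = D u, \qquad P = \eta + b + \tfrac{\eps}{2}|u|^2, \qquad q = \frac{\curl u + f}{D},
\end{align}
where $b$ is the bottom topography, $f$ the Coriolis parameter, and $0<\eps\le 1$ a reference Froude number. The flow is called \emph{subcritical} if the local Froude number $\eps|u|/\sqrt{D}$ is less than one.

Conservation of energy and potential enstrophy has been a design principle for models of the atmosphere and the ocean since the work of Sadourny \cite{Sadourny75} and of Arakawa and Lamb \cite{ArakawaLamb81}. McRae and Cotter \cite{McRaeCotter14} found a finite element method that conserves both quantities on unstructured meshes and at any order, and Bauer and Cotter \cite{BauerCotter18} extended it to domains with walls. We refer to \cite{Cotter23} for a survey of the many schemes that build on this construction.

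Convergence of the method has been observed in computations. To our knowledge, it has not been proved for any element or any family of meshes. The scheme has no dissipation, and the terms $qF^\perp$ and $\nabla |u|^2/2$ are discretized separately, so that they do not recombine into a skew-symmetric transport term. The usual stability argument for symmetric hyperbolic systems is therefore not available. The same lack of cancellation is responsible for the Hollingsworth instability of related difference schemes \cite{Hollingsworth83,PeixotoThuburnBell18}.

\medskip

We show here that the Froude number decides the question. Our first result states that for smooth subcritical flow and depth approximations of degree $k$,
\begin{align} \label{eq:i1}
\|u-u_h\|_{L^2(\Omega)} + \|\eta-\eta_h\|_{L^2(\Omega)} + \|q-q_h\|_{L^2(\Omega)} \le C h^{k+1}.
\end{align}
This is the optimal order for the $\RT_k$--$\Pol_k$ pair. On quasi-uniform meshes, the estimate holds for small $h$ if $k\ge 1$, and for small $\eps$ if $k=0$. For well-prepared solutions, the constant is independent of $\eps$, even if $f$ is of size $\eps^{-1}$.

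Our starting point is the analysis of the linear acoustic system by Egger and Radu \cite{EggerRadu18}. They compare the discrete solution with commuting projections of the exact one. All spatial derivatives then disappear from the residual, an energy estimate yields super-convergence without a duality argument, and the gain is recovered by local post-processing. We apply such projections to $F$ and $P$, rather than to the unknowns $u$ and $\eta$, because the fast wave operator is linear in these variables. The energy estimate is replaced by an estimate for the relative energy, which is coercive for subcritical flow. One term is left over. It contains the error in $q$ and is controlled by the relative enstrophy.

As a second result, we find that the super-convergence of \cite{EggerRadu18} survives the nonlinearity up to a term proportional to the Froude number. For $\BDM_{k+1}$--$\Pol_k$ elements and suitable initial values, a local post-processing $\widetilde\eta_h$ of the depth satisfies
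\begin{align} \label{eq:i2}
\|u-u_h\|_{L^2(\Omega)} + \|\eta-\widetilde\eta_h\|_{L^2(\Omega)} + \|q-q_h\|_{L^2(\Omega)} \le C (h^{k+2} + \eps h^{k+1}).
\end{align}
Our third result is negative. For each of the elements with $k \ge 1$, the estimate \eqref{eq:i1} fails when the Froude number is slightly larger than one.

Earlier error estimates for these elements concern models without nonlinear advection \cite{CotterKirby16,CotterGraberKirby18}. The available estimates for the nonlinear equations, see e.g.\ \cite{AntonopoulosDougalis16,Chippada98,ZhangShu06}, deal with other methods and do not address the limit $\eps \to 0$. Closest to our argument is \cite{EggerEtAl23}, where relative energy \cite{Dafermos79} is used to analyze a mixed method for subsonic gas flow in pipes. That problem is one-dimensional and has no vorticity. The combination of energy and enstrophy under a subcriticality condition is familiar from hydrodynamic stability theory \cite{HolmEtAl85,Ripa83}, and our estimate for $q$ is modeled on the vorticity estimate for incompressible flow in \cite{LiuShu00}. Our projection of $P$ is suggested by the discrete geostrophic states of \cite{CotterShipton12}.

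\medskip

Section~\ref{sec:prelim} lists our assumptions. The scheme is introduced and analyzed in Section~\ref{sec:semi}, and the post-processing in Section~\ref{sec:post}. Section~\ref{sec:super} contains the counterexample for supercritical flow. We close with some questions that remain open.

\section{Preliminaries} \label{sec:prelim}

Let $\Omega$ be the torus $\RR^2/\ZZ^2$ or a bounded Lipschitz polygon. In the second case we impose $u\cdot n=0$ on $\partial\Omega$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$ and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. Further, $v^\perp=(-v_2,v_1)$, $\nabla^\perp\psi=(\nabla\psi)^\perp$, and $\curl v=\partial_1v_2-\partial_2v_1$.

The Coriolis parameter is of the form $f=f_0/\eps+f_1$, with a constant $f_0$ and a smooth function $f_1$. The choice $\eps=1$, $f_0=0$ gives the unscaled equations, and $\eps\to0$ with $f_0\neq0$ is the quasi-geostrophic limit. We separate the large constant part of the potential vorticity by
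\begin{align} \label{eq:omega}
q=f_0/\eps+\omega, \qquad\text{so that}\qquad D\omega=\curl u+f_1-f_0\eta .
\end{align}
Throughout Sections~\ref{sec:semi} and \ref{sec:post}, $(u,\eta)$ is a solution of \eqref{eq:sw1}--\eqref{eq:aux} on $[0,T]$ with the following properties. The integer $r \ge 1$ depends on the element and is specified below.
\begin{itemize}
\item[(A1)] The norms of $u$, $\eta$, $\omega$ in $C^1([0,T];C^{r+1}(\overline\Omega))$, the norm of $b$ in $C^{r+1}(\overline\Omega)$, and $|f_0|$ are bounded by a constant $M$.
\item[(A2)] $D-\eps^2|u|^2\ge2\theta$ in $\Omega\times[0,T]$ for some $\theta>0$.
\end{itemize}

\begin{remark}
For fixed $\eps$, these conditions say that the flow is smooth and subcritical. A bound $M$ that is independent of $\eps$ means in addition that the solution is well-prepared, i.e., that fast gravity waves have amplitude $O(\eps)$. On the torus, such solutions are provided by the theory of singular limits \cite{KlainermanMajda81,Majda03}.
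\end{remark}

Taking the curl of \eqref{eq:sw1} and using \eqref{eq:sw2}, we get
\begin{align} \label{eq:pv}
D\,\dt q+F\cdot\nabla q=0 .
\end{align}
We will also use \eqref{eq:sw1} in the form
\begin{align} \label{eq:G}
G:=\eps^{-1}(f_0F^\perp+\nabla P)=-\dt u-\omega F^\perp ,
\end{align}
which shows that $G(t)$ is bounded in $C^{r+1}(\overline\Omega)$ in terms of $M$ alone.

\section{Semi-discretization} \label{sec:semi}

\subsection{Spaces and projections}

Let $\Th$ be a conforming and shape regular triangulation of $\Omega$, with largest and smallest element diameters $h\le1$ and $\hmin$. Constants $C$ and $c$ are positive and may depend on $\Omega$, $T$, $M$, $\theta$, the polynomial degree, and the shape regularity. They never depend on $h$ or $\eps$.

For $k\ge0$ we consider the Raviart--Thomas and Brezzi--Douglas--Marini spaces
\begin{align*}
V_h=\RT_k(\Th) \quad\text{with } r=k+1, \qquad\text{or}\qquad V_h=\BDM_{k+1}(\Th)\quad\text{with } r=k+2.
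\end{align*}
Functions in $V_h$ belong to $H(\div;\Omega)$ and have zero normal trace on $\partial\Omega$. With $\Pol_k(\Th)$ denoting piecewise polynomials of degree at most $k$, we set
\begin{align*}
Q_h=\Pol_k(\Th),\qquad S_h=\Pol_r(\Th)\cap H^1(\Omega),\qquad S_h^0=\{\gamma\in S_h:\gamma|_{\partial\Omega}=0\}.
\end{align*}
On the torus, $S_h^0=S_h$. The $L^2$-projections onto $Q_h$ and $V_h$ are called $\pi_h$ and $\Pi_h$. By $I_h$ and $\rho_h$ we denote the canonical moment-based interpolation operators for $S_h$ and for the $\RT$ or $\BDM$ space without boundary conditions. The following facts can be found in \cite{AFW06,BoffiBrezziFortin13}.

\begin{lemma}[Commuting projections] \label{lem:proj}
We have $\nabla^\perp S_h^0\subset V_h$ and $\div V_h\subset Q_h$. For smooth functions $\psi$, $v$, $\phi$, there holds
\begin{align} \label{eq:comm}
\rho_h\nabla^\perp\psi=\nabla^\perp I_h\psi,\qquad \div\rho_hv=\pi_h\div v,
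\end{align}
and $\rho_hv\in V_h$ if $v\cdot n=0$ on $\partial\Omega$. Moreover,
\begin{gather*}
\|\psi-I_h\psi\|_{W^{1,\infty}(\Omega)}\le Ch^r\|\psi\|_{C^{r+1}(\overline\Omega)},\qquad
\|v-\rho_hv\|_\infty\le Ch^r\|v\|_{C^r(\overline\Omega)},\\
\|\phi-\pi_h\phi\|_\infty\le Ch^{k+1}\|\phi\|_{C^{k+1}(\overline\Omega)}.
\end{gather*}
\end{lemma}

\subsection{Mixed finite element approximation}

We state the method of \cite{McRaeCotter14,BauerCotter18} in a form that covers both types of domains.

\begin{problem}[Energy- and enstrophy-conserving scheme] \label{prob:semi} $ $\\
Given initial values, find $(u_h,\eta_h,q_h)\in C^1([0,T];V_h\times Q_h\times S_h)$ such that, with
\begin{align*}
D_h=1+\eps\eta_h,\qquad F_h=\Pi_h(D_hu_h),\qquad P_h=\pi_h\big(\eta_h+b+\tfrac\eps2|u_h|^2\big),
\end{align*}
there holds
\begin{alignat}{2}
(\dt u_h,v)+(q_hF_h^\perp,v)-\eps^{-1}(P_h,\div v)&=0 \qquad&&\forall v\in V_h, \label{eq:d1}\\
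(\dt\eta_h,\phi)+\eps^{-1}(\div F_h,\phi)&=0 &&\forall\phi\in Q_h, \label{eq:d2}\\
(\dt(D_hq_h),\gamma)-(q_hF_h,\nabla\gamma)&=0 &&\forall\gamma\in S_h. \label{eq:d3}
\end{alignat}
\end{problem}

As long as $D_h>0$, this is a system of ordinary differential equations with smooth right hand side. It thus has a unique local solution.

\begin{remark}
Testing \eqref{eq:d1} with $v=\nabla^\perp\gamma$ and using \eqref{eq:d3} shows that the relation
\begin{align} \label{eq:diag}
(D_hq_h,\gamma)=-(u_h,\nabla^\perp\gamma)+(f,\gamma)\qquad\forall\gamma\in S_h^0
\end{align}
holds for all times if it holds initially. This will be the case for our initial values. On the torus, \eqref{eq:diag} determines $q_h$ and can replace \eqref{eq:d3}, which gives the original formulation of \cite{McRaeCotter14}.
\end{remark}

\subsection{Error estimation}

We measure the error by
\begin{align*}
\E(t)=\|u(t)-u_h(t)\|+\|\pi_h\eta(t)-\eta_h(t)\|+\|q(t)-q_h(t)\|,
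\end{align*}
and abbreviate $\mu=h^r+\eps h^{k+1}$. The flux and the Bernoulli function are compared with
\begin{align*}
\widehat F=\rho_hF\in V_h \qquad\text{and}\qquad \widehat P=\pi_hI_hP\in Q_h .
\end{align*}
The additional interpolation in $\widehat P$ makes this pair commute with the complete fast wave operator, including the Coriolis term.

\begin{lemma}[Projection of the fast terms] \label{lem:fast} $ $\\
Let $\widehat G=-(\rho_h(G^\perp))^\perp$. Then $\|G-\widehat G\|\le Ch^r$, and
\begin{align}
\eps^{-1}\big[(f_0\widehat F^\perp,v)-(\widehat P,\div v)\big]&=(\widehat G,v)\qquad\forall v\in V_h, \label{eq:fast1}\\
\eps^{-1}\div\widehat F&=-\pi_h\dt\eta. \label{eq:fast2}
\end{align}
\end{lemma}
\begin{proof}
The bound follows from $G-\widehat G=-(G^\perp-\rho_h(G^\perp))^\perp$, \eqref{eq:G}, and Lemma~\ref{lem:proj}. We apply $\rho_h$ to $\eps G^\perp=-f_0F+\nabla^\perp P$, use \eqref{eq:comm}, and rotate back to obtain
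\begin{align*}
\eps\widehat G=f_0\widehat F^\perp+\nabla I_hP .
\end{align*}
For $v\in V_h$ we have $(\nabla I_hP,v)=-(I_hP,\div v)=-(\widehat P,\div v)$, since $\div v\in Q_h$. This proves \eqref{eq:fast1}. The identity \eqref{eq:fast2} results from \eqref{eq:comm} and \eqref{eq:sw2}.
\end{proof}

We now define
\begin{gather*}
e_u=u_h-u,\qquad e_\eta=\eta_h-\pi_h\eta,\qquad e_q=q_h-I_hq,\\
\xi_F=F_h-\widehat F,\qquad \xi_P=P_h-\widehat P .
\end{gather*}
Note that $q-I_hq=\omega-I_h\omega$ is of order $h^r$ in $W^{1,\infty}(\Omega)$, uniformly in $\eps$.

\begin{lemma}[Error equations] \label{lem:erreq}
For all $v\in V_h$ and $\phi\in Q_h$,
\begin{align}
(\dt e_u,v)+(q_h\xi_F^\perp,v)-\eps^{-1}(\xi_P,\div v)&=(R,v), \label{eq:e1}\\
(\dt e_\eta,\phi)+\eps^{-1}(\div\xi_F,\phi)&=0, \label{eq:e2}
\end{align}
with a residual satisfying $\|R\|\le C(\E+\mu)$. Furthermore,
\begin{align} \label{eq:xi}
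\xi_F=\Pi_h(Y_F+\sigma_F),\qquad \xi_P=\pi_hY_P+\sigma_P,
\end{align}
where
\begin{alignat*}{2}
Y_F&=D_he_u+\eps e_\eta u,\qquad & \sigma_F&=F-\rho_hF-\eps(\eta-\pi_h\eta)u,\\
Y_P&=e_\eta+\eps u\cdot e_u+\tfrac\eps2|e_u|^2,\qquad & \sigma_P&=\pi_h(P-I_hP),
\end{alignat*}
and $\|\sigma_F\|+\|\dt\sigma_F\|+\|\sigma_P\|+\|\dt\sigma_P\|\le C\mu$.
\end{lemma}
\begin{proof}
Insert $F_h=\widehat F+\xi_F$ and $P_h=\widehat P+\xi_P$ into \eqref{eq:d1}. By \eqref{eq:fast1} and $q_h=f_0/\eps+\omega+(q_h-q)$,
\begin{align*}
(q_h\widehat F^\perp,v)-\eps^{-1}(\widehat P,\div v)=\big(\widehat G+\omega\widehat F^\perp+(q_h-q)\widehat F^\perp,v\big).
\end{align*}
Subtracting \eqref{eq:G} then gives \eqref{eq:e1} with
\begin{align*}
R=(G-\widehat G)+\omega(F-\widehat F)^\perp+(q-q_h)\widehat F^\perp .
\end{align*}
Since $\omega$ and $\widehat F$ are bounded in $L^\infty(\Omega)$, the estimate for $R$ follows from Lemmas~\ref{lem:proj} and \ref{lem:fast}. Equation \eqref{eq:e2} is a consequence of \eqref{eq:d2} and \eqref{eq:fast2}.

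For \eqref{eq:xi}, we expand $D_hu_h=Y_F+(1+\eps\pi_h\eta)u=Y_F+\sigma_F+\widehat F$ and $P_h=\pi_hY_P+\pi_hP$. The bounds for $\sigma_F$ and $\sigma_P$ follow from (A1) and Lemma~\ref{lem:proj}, because the projections commute with $\dt$.
\end{proof}

The next two lemmas hold on every time interval on which the discrete solution exists and satisfies
\begin{align} \label{eq:box}
\|D_h-D\|_\infty\le\theta .
\end{align}
No pointwise bound for $u_h$ or $q_h$ is needed. Under condition \eqref{eq:box}, we have $\theta\le D_h\le C$, and hence \eqref{eq:xi} yields
\begin{align} \label{eq:fluxbound}
\|Y_F\|+\|\xi_F\|+\|F_h-F\|\le C(\E+\mu).
\end{align}
The energy of $(u_h,\eta_h)$ relative to $(u,\pi_h\eta)$ is
\begin{align*}
\H=\int_\Omega\tfrac12D_h|e_u|^2+\eps e_\eta\,u\cdot e_u+\tfrac12e_\eta^2\;dx .
\end{align*}

\begin{lemma}[Relative energy estimate] \label{lem:energy}
Let \eqref{eq:box} hold. Then
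\begin{gather}
c\big(\|e_u\|^2+\|e_\eta\|^2\big)\le\H\le C\big(\|e_u\|^2+\|e_\eta\|^2\big), \label{eq:coerc}\\
\frac{d}{dt}\Big[\H+(e_u,\sigma_F)+(e_\eta,\sigma_P)\Big]\le C(\E^2+\mu^2). \label{eq:dH}
\end{gather}
\end{lemma}
\begin{proof}
By (A2) and \eqref{eq:box}, we have $D_h-\eps^2|u|^2\ge\theta$. The integrand of $\H$ therefore satisfies
\begin{align*}
\tfrac12(e_\eta+\eps u\cdot e_u)^2+\tfrac12\big(D_h|e_u|^2-\eps^2(u\cdot e_u)^2\big)
\ge\tfrac12(e_\eta+\eps u\cdot e_u)^2+\tfrac\theta2|e_u|^2 .
\end{align*}
Since $\eps|u|\le C$, this proves the lower bound in \eqref{eq:coerc}. The upper bound is clear.

Next we test \eqref{eq:e1} with $v=\xi_F$ and \eqref{eq:e2} with $\phi=\xi_P$, and add. The terms with $\eps^{-1}$ cancel, and $\xi_F^\perp\cdot\xi_F=0$. Thus
\begin{align} \label{eq:tested}
(\dt e_u,\xi_F)+(\dt e_\eta,\xi_P)=(R,\xi_F).
\end{align}
We have $\dt e_\eta\in Q_h$ and $\Pi_h\dt e_u=\dt e_u+(\dt u-\Pi_h\dt u)$. With \eqref{eq:xi} we can thus rewrite \eqref{eq:tested} as
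\begin{align*}
(\dt e_u,Y_F+\sigma_F)+(\dt e_\eta,Y_P+\sigma_P)=(R,\xi_F)-(\dt u-\Pi_h\dt u,Y_F+\sigma_F).
\end{align*}
On the other hand, differentiating $\H$ and using $\dt D_h=\eps\dt e_\eta+\eps\pi_h\dt\eta$ gives
\begin{align*}
\frac{d\H}{dt}=(\dt e_u,Y_F)+(\dt e_\eta,Y_P)+\eps\int_\Omega\tfrac12(\pi_h\dt\eta)|e_u|^2+e_\eta\,\dt u\cdot e_u\;dx .
\end{align*}
The left hand side of \eqref{eq:dH} consequently equals
\begin{align*}
&(R,\xi_F)-(\dt u-\Pi_h\dt u,Y_F+\sigma_F)+(e_u,\dt\sigma_F)+(e_\eta,\dt\sigma_P)\\
&\qquad+\eps\int_\Omega\tfrac12(\pi_h\dt\eta)|e_u|^2+e_\eta\,\dt u\cdot e_u\;dx .
\end{align*}
Here $\|\dt u-\Pi_h\dt u\|\le\|\dt u-\rho_h\dt u\|\le Ch^r$, and $\pi_h\dt\eta$ and $\dt u$ are bounded in $L^\infty(\Omega)$. By Lemma~\ref{lem:erreq} and \eqref{eq:fluxbound}, every term is at most $C(\E+\mu)^2$.
\end{proof}

The right hand side of \eqref{eq:dH} contains $\|q-q_h\|$, which is not controlled by $\H$. This gap is closed by the structure behind the conservation of enstrophy.

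\begin{lemma}[Relative enstrophy estimate] \label{lem:enstrophy}
Let \eqref{eq:box} hold. Then
\begin{align*}
\frac{d}{dt}\,\frac12\int_\Omega D_he_q^2\;dx\le C(\E^2+\mu^2).
\end{align*}
\end{lemma}
\begin{proof}
Since $\div V_h\subset Q_h$, equation \eqref{eq:d2} implies $\dt D_h+\div F_h=0$ pointwise. Products of functions in $S_h$ belong to $H^1(\Omega)$, and $F_h\in H(\div;\Omega)$ has zero normal trace. Integration by parts therefore turns \eqref{eq:d3} into
\begin{align*}
(D_h\dt q_h+F_h\cdot\nabla q_h,\gamma)=0\qquad\forall\gamma\in S_h,
\end{align*}
and it also shows that $(F_h\cdot\nabla e_q,e_q)=\frac12(\dt D_h,e_q^2)$. Choosing $\gamma=e_q$, we obtain
\begin{align*}
\frac{d}{dt}\,\frac12\int_\Omega D_he_q^2\;dx=(D_h\dt e_q+F_h\cdot\nabla e_q,e_q)=-(D_h\dt I_hq+F_h\cdot\nabla I_hq,e_q).
\end{align*}
By \eqref{eq:pv} and \eqref{eq:omega}, the first argument in the last scalar product equals
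\begin{align*}
(D_h-D)I_h\dt\omega+(F_h-F)\cdot\nabla I_h\omega+D(I_h\dt\omega-\dt\omega)+F\cdot\nabla(I_h\omega-\omega).
\end{align*}
The functions $I_h\dt\omega$ and $\nabla I_h\omega$ are bounded in $L^\infty(\Omega)$, and $D_h-D=\eps e_\eta-\eps(\eta-\pi_h\eta)$. By \eqref{eq:fluxbound} and Lemma~\ref{lem:proj}, the $L^2$-norm of the above expression is at most $C(\E+\mu)$. The same bound holds for $\|e_q\|$.
\end{proof}

We are now in a position to prove our main estimate.

\begin{theorem}[Error estimate for the semi-discretization] \label{thm:main} $ $\\
Let (A1) and (A2) hold, and set $\nu=\E(0)+h^r+\eps h^{k+1}$.
\begin{itemize}
\item[(a)] If the solution of Problem~\ref{prob:semi} exists and satisfies \eqref{eq:box} on $[0,t^*]\subset[0,T]$, then
\begin{align*}
\E(t)\le C\nu\qquad\text{for } 0\le t\le t^* .
\end{align*}
\item[(b)] There is a constant $c_0>0$, independent of $h$ and $\eps$, such that the condition
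\begin{align} \label{eq:meshcond}
\eps\nu\le c_0\hmin
\end{align}
implies that the solution exists and satisfies \eqref{eq:box} on all of $[0,T]$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Define
\begin{align*}
\Psi=\H+(e_u,\sigma_F)+(e_\eta,\sigma_P)+\frac12\int_\Omega D_he_q^2\;dx+C_1\mu^2 .
\end{align*}
If $C_1$ is large enough, then \eqref{eq:coerc}, the bounds for $\sigma_F$ and $\sigma_P$, and Young's inequality give $c(\E^2+\mu^2)\le\Psi\le C(\E^2+\mu^2)$. Lemmas~\ref{lem:energy} and \ref{lem:enstrophy} yield $\Psi'\le C\Psi$, and Gronwall's lemma proves the assertion. The constant does not depend on $t^*$.

(b) By the inverse inequality for $e_\eta \in Q_h$ and by $h^{k+1}\le h^r/\hmin$,
\begin{align} \label{eq:linf}
\|D_h-D\|_\infty\le\eps\|e_\eta\|_\infty+\eps\|\eta-\pi_h\eta\|_\infty\le C\eps\hmin^{-1}(\E+h^r).
\end{align}
For small $c_0$, the right hand side is at most $\theta/2$ at $t=0$. By part (a), it remains at most $\theta/2$ as long as the solution exists and \eqref{eq:box} holds. During this time, the solution stays in a compact subset of the finite dimensional region where $D_h>0$. It can therefore be continued, with \eqref{eq:box} preserved, up to time $T$.
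\end{proof}

\begin{remark}
The only inverse inequality in the proof is the one in \eqref{eq:linf}. Part (a) thus holds on all shape regular meshes and for all $k\ge0$, and condition \eqref{eq:meshcond} admits graded meshes when $k \ge 1$.
\end{remark}

\subsection{Initial values and convergence rates}

In this subsection, functions without a time argument are evaluated at $t=0$. The natural initial values are
\begin{align} \label{eq:init1}
\eta_h=\pi_h\eta,\qquad u_h=\Pi_hu,\qquad (D_hq_h,\gamma)=(\curl u+f,\gamma)\quad\forall\gamma\in S_h .
\end{align}
For super-convergence in the case $f_0\neq0$, we use the modification
\begin{align} \label{eq:init2}
\eta_h=\pi_h\eta,\qquad u_h=\Pi_hu+\nabla^\perp\psi_h,\qquad (D_h(q_h-f_0/\eps),\gamma)=(D\omega,\gamma)\quad\forall\gamma\in S_h,
\end{align}
where $\psi_h\in S_h^0$ solves $(\nabla\psi_h,\nabla\gamma)=f_0(\eta-\pi_h\eta,\gamma)$ for all $\gamma\in S_h^0$. On the torus, this problem is solvable because $\eta-\pi_h\eta$ has zero mean. The two choices coincide for $f_0=0$.

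\begin{lemma}[Initial error] \label{lem:init}
Let $\eps h^{k+1}$ be small enough. Then both choices are well-defined and satisfy \eqref{eq:diag}. We have $\E(0)\le Ch^{k+1}$ for \eqref{eq:init1} and $\E(0)\le C\mu$ for \eqref{eq:init2}.
\end{lemma}
\begin{proof}
We have $\|D_h-D\|_\infty\le C\eps h^{k+1}\le\theta$, so that $D_h\ge\theta$ and $q_h$ is well-defined. For $\gamma\in S_h^0$ there holds $-(\Pi_hu,\nabla^\perp\gamma)=(\curl u,\gamma)$. This gives \eqref{eq:diag} for the choice \eqref{eq:init1}, and together with \eqref{eq:omega} and the definition of $\psi_h$ also for \eqref{eq:init2}. Next, $\|u-\Pi_hu\|\le Ch^r$, and
\begin{align*}
\|\nabla\psi_h\|^2=f_0(\eta-\pi_h\eta,\psi_h-\pi_h\psi_h)\le Ch^{k+2}\|\nabla\psi_h\| .
\end{align*}
Finally, for all $\gamma \in S_h$,
\begin{align*}
(D_he_q,\gamma)=\big(D(\omega-I_h\omega)+(D-D_h)I_h\omega+\kappa f_0(\eta-\pi_h\eta),\gamma\big),
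\end{align*}
with $\kappa=1$ for \eqref{eq:init1} and $\kappa=0$ for \eqref{eq:init2}. Taking $\gamma=e_q$ shows that $\|e_q\|\le C(\mu+\kappa h^{k+1})$.
\end{proof}

\begin{corollary}[Convergence rates] \label{cor:rates} $ $\\
Let (A1) and (A2) hold and let the meshes be quasi-uniform. There are $h_0,\eps_0>0$, independent of $h$ and $\eps$, with the following property. Assume that
\begin{align*}
k\ge1 \text{ and } h\le h_0,\qquad\text{or}\qquad k=0 \text{ and } \eps\le\eps_0 .
\end{align*}
Then Problem~\ref{prob:semi} with initial values \eqref{eq:init1} or \eqref{eq:init2} has a unique solution on $[0,T]$, and \eqref{eq:i1} holds for all $0\le t\le T$. For the choice \eqref{eq:init2}, there also holds $\E(t)\le C(h^r+\eps h^{k+1})$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:init}, we have $\eps\nu/\hmin\le C\eps h^k$, so that \eqref{eq:meshcond} is valid in both cases. Now apply Theorem~\ref{thm:main} and $\|\eta-\pi_h\eta\|\le Ch^{k+1}$.
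\end{proof}

\section{Post-processing for the semi-discretization} \label{sec:post}

\subsection{Post-processing strategy}

For the $\BDM$ elements and small $\eps$, the projected depth error is smaller than the best approximation error in $Q_h$. To make use of this, we read \eqref{eq:sw1} as an equation for $\nabla P$ and apply the local construction of Stenberg \cite{Stenberg91}, as is done for the acoustic pressure in \cite{EggerRadu18}.

\begin{problem}[Local post-processing] \label{prob:post} $ $\\
Set $g_h=-\eps(\dt u_h+q_hF_h^\perp)$. For given $t$, find $\widetilde P_h\in\Pol_{k+1}(\Th)$ such that on every $K\in\Th$
\begin{align*}
(\nabla\widetilde P_h,\nabla\phi)_K=(g_h,\nabla\phi)_K\quad\forall\phi\in\Pol_{k+1}(K),\qquad (\widetilde P_h,1)_K=(P_h,1)_K ,
\end{align*}
and define $\widetilde\eta_h=\widetilde P_h-b-\frac\eps2|u_h|^2$.
\end{problem}

\subsection{Error estimates}

The constants in the next result also depend on $h/\hmin$.

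\begin{theorem}[Error estimate for the post-processing] \label{thm:post} $ $\\
Let (A1), (A2), and \eqref{eq:meshcond} hold on quasi-uniform meshes. Then $\|\eta(t)-\widetilde\eta_h(t)\|\le C\nu$ for $0\le t\le T$. In particular, \eqref{eq:i2} holds for $\BDM_{k+1}$--$\Pol_k$ elements with initial values \eqref{eq:init2} under the assumptions of Corollary~\ref{cor:rates}.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main}, inverse inequalities for $u_h-\rho_hu$ and $e_q$, and \eqref{eq:meshcond} give
\begin{align*}
\eps\|e_u\|_\infty+\|\eps q_h\|_\infty\le C(1+\eps\nu/\hmin)\le C .
\end{align*}
Hence $\|Y_P\|\le C\nu$, and by \eqref{eq:xi} also $\|\xi_P\|\le C\nu$. We test \eqref{eq:e1} with $v=\Pi_h\dt e_u$ and use $\|\div v\|\le Ch^{-1}\|v\|$ to get
\begin{align*}
\eps\|\Pi_h\dt e_u\|\le\eps\|R\|+C\|\xi_F\|+Ch^{-1}\|\xi_P\|\le Ch^{-1}\nu .
\end{align*}
Moreover, $\|\dt e_u-\Pi_h\dt e_u\|=\|\dt u-\Pi_h\dt u\|\le Ch^r$. By \eqref{eq:sw1},
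\begin{align*}
\nabla P-g_h=\eps\dt e_u+\eps q_h(F_h-F)^\perp+\eps(q_h-q)F^\perp ,
\end{align*}
and therefore $\|\nabla P-g_h\|\le Ch^{-1}\nu$.

On each element, $\nabla\widetilde P_h$ is the $L^2$-projection of $g_h$ onto $\nabla\Pol_{k+1}(K)$, so that
\begin{align*}
\|\nabla(P-\widetilde P_h)\|_{L^2(K)}\le\min_{\phi\in\Pol_{k+1}(K)}\|\nabla(P-\phi)\|_{L^2(K)}+\|\nabla P-g_h\|_{L^2(K)} .
\end{align*}
The element means of $P-\widetilde P_h$ are those of $\pi_hP-P_h=\sigma_P-\xi_P$. The Poincar\'e inequality on each element now yields
\begin{align*}
\|P-\widetilde P_h\|\le\|\sigma_P-\xi_P\|+Ch(h^{k+1}+h^{-1}\nu)\le C\nu ,
\end{align*}
where we used $r\le k+2$. The claim follows from $\eta-\widetilde\eta_h=P-\widetilde P_h+\eps u\cdot e_u+\frac\eps2|e_u|^2$.
\end{proof}

\section{Failure of convergence for supercritical flow} \label{sec:super}

We now show that assumption (A2) is not an artifact of the proof. Let $\Omega$ be the torus, $\eps=1$, $f=0$, $b=0$, and consider the uniform flow
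\begin{align} \label{eq:uniform}
u=(U,0),\qquad \eta=0,\qquad q=0,
\end{align}
with Froude number $U>0$. It is a stationary solution of the continuous and of the discrete problem. Let $\mathcal T^n$ be the mesh of $4n\times4n$ equal squares, each cut by the diagonal in direction $(1,1)$. For $U<1$, Theorem~\ref{thm:main} applies on these meshes.

\begin{theorem}[Sharpness of the subcriticality condition] \label{thm:super} $ $\\
Let $k\ge1$ and let $V_h$ be $\RT_k$ or $\BDM_{k+1}$. There is $U_*>1$ such that for every $U\in(1,U_*)$ one can find constants $\beta,c,C>0$ with the following property. For all $T>0$ and $n\ge1$, Problem~\ref{prob:semi} on $\mathcal T^n$ has a solution which satisfies \eqref{eq:diag} and $\|D_h-1\|_\infty\le\frac12$ on $[0,T]$, and whose error with respect to \eqref{eq:uniform} obeys
\begin{align*}
\E(0)\le Ce^{-\beta nT}\qquad\text{and}\qquad\E(T)\ge c .
\end{align*}
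\end{theorem}

We first work on the fixed mesh $\mathcal T^1$. Let $Q_h^0$ consist of the functions in $Q_h$ with zero mean, and define $\nabla_h:Q_h^0\to V_h$ by $(\nabla_h\phi,v)=-(\phi,\div v)$ for all $v\in V_h$. Since $\div V_h=Q_h^0$ on the torus, $\nabla_h$ is injective. Its range is the orthogonal complement in $V_h$ of the divergence-free fields. In particular, both components of $\nabla_h\phi$ have zero mean. We can thus define operators $A$ and $X$ on $Q_h^0$ by
\begin{align*}
(A\phi,\phi')=(\nabla_h\phi,\nabla_h\phi'),\qquad X\phi=\pi_h(\nabla_h\phi)_1 .
\end{align*}
The operator $A$ is symmetric and positive definite, and $\|X\phi\|\le\|\nabla_h\phi\|$.

\begin{lemma}[Parity of the sonic modes] \label{lem:parity}
The space $N=\{\phi\in Q_h^0:X^*X\phi=A\phi\}$ has the odd dimension $4k-1$.
\end{lemma}
\begin{proof}
Since $A-X^*X$ is positive semi-definite, $\phi\in N$ is equivalent to $\|X\phi\|=\|\nabla_h\phi\|$. This in turn means that $\nabla_h\phi=(w,0)$ with $w\in Q_h$. We claim that the functions $w$ which arise in this way are exactly the continuous periodic functions of $x_1$ that have zero mean and are polynomials of degree at most $k$ on each of the four grid intervals. These form a space of dimension $4k-1$.

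For such a function $w$, the field $(w,0)$ belongs to $V_h$ and is the gradient of a periodic function. It is thus orthogonal to all divergence-free fields and lies in the range of $\nabla_h$.

Conversely, let $\nabla_h\phi=(w,0)$ with $w\in Q_h$. Then $w$ has zero mean. By continuity of the normal component, $w$ is continuous across vertical and diagonal edges. Orthogonality to $\nabla^\perp S_h$ gives
\begin{align} \label{eq:orth}
(w,\partial_2\gamma)=0\qquad\forall\gamma\in S_h .
\end{align}
Take a vertical edge, and let $\lambda_1,\lambda_2$ be the hat functions of its end points. As in the stability proof for Taylor--Hood elements \cite{BoffiBrezziFortin13}, set $\gamma=\lambda_1\lambda_2\,\partial_2w$ on the two adjacent triangles and $\gamma=0$ elsewhere. The tangential derivative $\partial_2w$ is continuous across this edge, and $\gamma$ has degree at most $k+1\le r$. Hence $\gamma\in S_h$. We integrate \eqref{eq:orth} by parts on the two triangles. There are no boundary terms, because $n_2=0$ on the vertical edge and $\gamma=0$ on the other edges. This gives $\int\lambda_1\lambda_2(\partial_2w)^2\,dx=0$. Every triangle has a vertical edge, so $\partial_2w=0$ on all triangles.

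The jump $j$ of $w$ across a horizontal grid line is continuous and piecewise of degree at most $k$ along that line. Choose $\gamma\in S_h$ equal to $j$ on this line and zero on the other horizontal grid lines. Then \eqref{eq:orth} yields $\int j^2\,dx_1=0$. Hence $w$ is continuous and depends on $x_1$ only.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
On $\mathcal T^1$, we look for solutions with $q_h=0$, $u_h=(U,0)+\nabla_h\phi$, and $\phi,\eta_h\in Q_h^0$. Such functions satisfy \eqref{eq:d3} and \eqref{eq:diag}. They solve \eqref{eq:d1}--\eqref{eq:d2} if
\begin{align} \label{eq:ode}
\dt\phi=-P_h+(P_h,1),\qquad \dt\eta_h=-\div F_h .
\end{align}
This is a polynomial system on $Q_h^0\times Q_h^0$ with an equilibrium at zero. Its linearization there is
\begin{align*}
\dt\phi=-\eta_h-UX\phi,\qquad \dt\eta_h=A\phi+UX^*\eta_h .
\end{align*}
Eliminating $\eta_h$, we see that $\lambda$ is an eigenvalue if and only if
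\begin{align*}
p(\lambda):=\det\big(\lambda^2+\lambda U(X-X^*)+A-U^2X^*X\big)=0 .
\end{align*}
We use the classical sign argument of Kelvin and Tait for gyroscopic systems. Let $m_i\in[0,1]$ be the eigenvalues of $A^{-1}X^*X$, so that
\begin{align*}
p(0)=\det A\;\prod\nolimits_i(1-U^2m_i).
\end{align*}
Choose $U_*>1$ such that $U_*^2m_i\le1$ for all $m_i<1$. By Lemma~\ref{lem:parity}, an odd number of the $m_i$ equals one. Hence $p(0)<0$ for $1<U<U_*$. Since $p(\lambda)\to+\infty$ as $\lambda\to+\infty$, there is a real eigenvalue $\lambda>0$.

By the unstable manifold theorem, which does not require hyperbolicity \cite{Kelley67}, system \eqref{eq:ode} has a nonzero solution on $(-\infty,0]$ whose norm at time $s$ is at most $Ce^{\beta s}$, for some $\beta>0$. Call it $(\phi^*,\eta^*)$. After a shift in time, we may assume that $\|\eta^*(s)\|_\infty\le\frac12$ for all $s\le0$. By uniqueness, $c:=\|\nabla_h\phi^*(0)\|+\|\eta^*(0)\|>0$. Now set
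\begin{align*}
u_h(x,t)=(U,0)+(\nabla_h\phi^*)(nx,n(t-T)),\qquad \eta_h(x,t)=\eta^*(nx,n(t-T)),\qquad q_h=0 .
\end{align*}
The mesh $\mathcal T^n$ consists of $n^2$ scaled copies of $\mathcal T^1$. Its $L^2$-projections commute with translations by $n^{-1}\ZZ^2$, and the equations are invariant under the simultaneous scaling of $x$ and $t$. These functions therefore solve Problem~\ref{prob:semi} on $\mathcal T^n$ and satisfy \eqref{eq:diag}. The map $x\mapsto nx$ preserves $L^2$-norms on the torus, so $\E(0)\le Ce^{-\beta nT}$ and $\E(T)=c$.
\end{proof}

\begin{remark}
The same discrete solutions arise from the standard initial values \eqref{eq:init1} for smooth data. Fix a linear right inverse $L:Q_h\to C^\infty(\Omega)$ of $\pi_h$ on $\mathcal T^1$, and note that $\Pi_h\nabla L\phi=\nabla_h\phi$. Take $(U,0)+(\nabla L\phi^*(-nT))(nx)$ and $(L\eta^*(-nT))(nx)$ as exact initial velocity and depth perturbation. These data converge to \eqref{eq:uniform} in every Sobolev norm as $n\to\infty$. By the standard theory of symmetric hyperbolic systems, the exact solutions exist on $[0,T]$ for large $n$ and converge likewise. They thus satisfy (A1) with a common constant $M$, while the left hand side of \eqref{eq:i1} at time $T$ does not tend to zero.
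\end{remark}

\section{Discussion}

We have shown that the energy- and enstrophy-conserving mixed finite element method converges for smooth subcritical flow, and that for $k \ge 1$ the threshold at Froude number one cannot be improved. Both conservation laws enter the proof, through the relative energy and the relative enstrophy. The commuting projections remove the fast wave operator from the residual. This gives the order $k+1$ without stabilization, and it makes the constants independent of the Froude and Rossby numbers for well-prepared solutions.

Some cases are not settled by our results. For $k=0$ and subcritical flow with a Froude number that is not small, we obtain first order convergence only as long as the computed depth satisfies \eqref{eq:box}. The inverse inequality in \eqref{eq:linf} is exactly critical there, and our counterexample does not cover $k=0$ either. We also do not know what happens for flows that reach Froude number one without exceeding it, or whether the term $\eps h^{k+1}$ in \eqref{eq:i2} is necessary.

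Finally, our analysis concerns the discretization in space on planar domains. Fully discrete schemes and the equations on the sphere require further work.

\end{document}
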